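\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{discussion}[thm]{}
\newtheorem*{structure}{Structure of the article}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\phi{\varphi}
\def\B{\mathcal{B}}
\def\CB{\mathcal{CB}}
\def\C{\mathbb{C}}
\def\Ch{\widehat{\mathbb{C}}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\T{\mathcal{T}}
\def\s{\underline{s}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\title[Polar coordinates and absorbing Cantor bouquets]{Polar coordinates at infinity for entire maps\\ with absorbing Cantor bouquets}
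\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pardo-Sim\'on proved that the Julia set of every entire function in a certain class $\CB$ contains strongly absorbing Cantor bouquets. We show that the hairs of these bouquets extend to an invariant foliation of a whole neighbourhood of infinity: in a suitable topological coordinate, the function maps radial half-lines to radial half-lines, as a polynomial does in its B\"ottcher coordinate. This property characterizes $\CB$ among all transcendental entire functions. We also weaken the hypothesis, by showing that a disjoint type Julia set which is contractible, once infinity is added, is a Cantor bouquet.
\end{abstract}

\maketitle

\section{Introduction}

By B\"ottcher's theorem, a neighbourhood of infinity is foliated by the dynamic rays of any polynomial of degree at least two. For a transcendental entire function $f$, rays are sought in the \emph{escaping set}
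\[ I(f):=\{z\in\C: f^n(z)\to\infty\}, \]
following a question of Eremenko \cite{Ere89}. One calls $f$ \emph{criniferous} if every escaping orbit eventually lies on such rays \cite{BR20}. Most of what is known concerns the \emph{Eremenko--Lyubich class} $\B$, formed by the transcendental entire maps whose singular set $S(f)$ is bounded. Functions of finite order in $\B$ are criniferous, but not all functions in $\B$ are \cite{RRRS}. In this class $I(f)$ has empty interior \cite{EL92}, so these rays never fill a neighbourhood of infinity.

A map $g\in\B$ is of \emph{disjoint type} if $S(g)\subset D$ and $g(\overline D)\subset D$ for some bounded Jordan domain $D$. If $f\in\B$, then $\lambda f$ is of disjoint type for all small $\lambda\neq0$. The Julia set of a disjoint type map of finite order has the following structure \cite{BJR12}.

\begin{defn}[Cantor bouquet \cite{AO93,BJR12}]
A \emph{straight brush} is a closed subset of $\R^2$ of the form $\{(x,y):x\geq t_y\}$, where $t_y\in[0,\infty]$ is infinite for rational $y$ and finite for a dense set of $y$, and where each $y$ with $t_y<\infty$ is the limit, from either side, of a sequence $y_n$ with $t_{y_n}\to t_y$. A \emph{Cantor bouquet} is the image of a straight brush under a homeomorphism of the plane. Its components are called \emph{hairs}.
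\end{defn}

Pardo-Sim\'on \cite{Par22} introduced the class $\CB$ of those $f\in\B$ for which $J(\lambda f)$ is a Cantor bouquet when $\lambda f$ is of disjoint type. The choice of $\lambda$ is irrelevant \cite[Proposition 4.4]{Par22}. Put
\[ J_R(f):=\{z\in J(f):|f^n(z)|\geq R\text{ for all }n\geq1\}, \]
and call a Cantor bouquet $X\subset J(f)$ \emph{strongly absorbing} if $f(X)\subset X$ and $X\supset J_R(f)$ for some $R$. The main result of \cite{Par22} says that, for $f\in\CB$, each $J_Q(f)$ contains a strongly absorbing Cantor bouquet; in particular $f$ is criniferous. Later, Pardo-Sim\'on and Rempe \cite{PR} proved a converse: a map $f\in\B$ lies in $\CB$ as soon as $J(f)$ contains an absorbing set which, together with $\infty$, is an arc-smooth fan. They also found criniferous maps in $\B\setminus\CB$.

All of these results describe subsets of the Julia set. We show that the picture known for polynomials holds at \emph{every} point near infinity. Given a homeomorphism $\Phi\colon\C\to\C$ and a point $z$ with $\Phi(z)\ne0$, we call
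\[ \gamma_z:=\Phi^{-1}\big(\{s\Phi(z):s\geq1\}\big) \]
the \emph{tail} of $z$.

\begin{defn}[Polar coordinate]
The homeomorphism $\Phi$ is a \emph{polar coordinate} for an entire function $f$ if $f$ maps $\gamma_z$ homeomorphically onto $\gamma_{f(z)}$ whenever $|f(z)|$ is sufficiently large.
\end{defn}

Nothing is asked here of the later orbit of $z$. The condition says that, wherever $f$ is large, $\Phi\circ f\circ\Phi^{-1}$ is a skew product
\begin{equation}\label{eq_skew}
s\xi\mapsto u(s,\xi)\,\sigma(\xi)\qquad(s>0,\ |\xi|=1),
\end{equation}
where $|\sigma(\xi)|=1$ and $u(s,\xi)$ increases to $\infty$ with $s$.

\begin{thm}\label{thm_main}
For a transcendental entire function $f$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{it_contr} $f\in\B$, and $J(g)\cup\{\infty\}$ is contractible for some disjoint type map $g=\lambda f$.
\item\label{it_CB} $f\in\CB$.
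\item\label{it_polar} $f$ has a polar coordinate.
\end{enumerate}
\end{thm}

Note that \ref{it_polar} makes no assumption on the singular values of $f$. The theorem applies, for instance, to every finite composition of finite order maps in $\B$, since these belong to $\CB$ \cite[Proposition 4.5]{Par22}. In the coordinate that we construct, the map $\sigma$ in \eqref{eq_skew} is given by the boundary values of the inner function associated to a disjoint type map $\lambda f$.

Using polar coordinates, we obtain the following form of the main theorem of \cite{Par22}.

\begin{thm}[Absorbing bouquets as copies of a Julia set]\label{thm_copy}
Let $f$ satisfy one of the conditions of Theorem \ref{thm_main}. Then there are a disjoint type map $g(z)=f(\lambda z)$ and a polar coordinate $\Phi$ for $f$ such that, for every $Q>0$, some homeomorphism $\hat\theta\colon\C\to\C$ has the following properties.
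\begin{enumerate}[label=(\alph*)]
\item $X:=\hat\theta(J(g))$ is a strongly absorbing Cantor bouquet contained in $J_Q(f)$, and each of its hairs is a tail of $\Phi$.
\item For every $z\in J(g)$, the point $f(\hat\theta(z))$ lies on the tail of $\hat\theta(g(z))$.
\item $\hat\theta\circ g=f\circ\hat\theta$ outside a bounded set.
\end{enumerate}
\end{thm}

The corresponding map in \cite[Theorem 4.13]{Par22} is defined only on $J(g)$, and it collapses initial pieces of hairs. Ours is a homeomorphism of the plane, and a single $\Phi$ straightens the bouquets for all $Q$.

Although \ref{it_contr} is formally weaker than \ref{it_CB}, it does not enlarge the class of functions covered; the converse in \cite{PR} rules that out within $\B$. Nor can ``contractible'' be replaced by ``path-connected'', because of the example in \cite[Theorem 1.1]{PR}. Finally, the regularity of $\Phi$ cannot be improved to quasiconformality.

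\begin{prop}\label{prop_notqc}
No polar coordinate of a transcendental entire function is quasiconformal.
\end{prop}

\begin{structure}
Section \ref{sec_log} collects background and the results of \cite{PR} that we use. In \S\ref{sec_contr} we treat contractible Julia sets. The main construction is in \S\ref{sec_polar}, where we foliate the Fatou set of a disjoint type map invariantly and show that the leaves and the hairs together form a product. The results stated above are proved in \S\ref{sec_CB}.
\end{structure}

\subsection*{Basic notation}
We write $\D_r=\{|z|<r\}$, $\D=\D_1$ and $\HH_L=\{\Rea z>L\}$. For $A\subset\C$ we put $\hat A=A\cup\{\infty\}$. Convergence of compact subsets of the sphere $\Ch$ refers to the Hausdorff metric.

\section{Preliminaries: logarithmic coordinates}\label{sec_log}

\begin{discussion}[Logarithmic transforms]\label{dis_log}
See \cite[\S2]{EL92} and \cite[\S2]{Rem09}. Let $f\in\B$, and let $D$ be a bounded Jordan domain containing $S(f)\cup\{0,f(0)\}$. Put $W=\C\setminus\overline D$, $H=\exp^{-1}(W)$ and $\T=\exp^{-1}(f^{-1}(W))$. There is a $2\pi i$-periodic map $F\colon\T\to H$ with $\exp\circ F=f\circ\exp$. It sends each component $T$ of $\T$, called a \emph{tract}, conformally onto $H$. The inverse $F_T^{-1}$ extends to a homeomorphism $\overline H\to\overline T$ that fixes $\infty$. The tracts have disjoint closures, only finitely many meet a given compact set, and real parts are bounded below on $\T$. If $H=\HH_L$, then
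\begin{equation}\label{eq_EL}
|F'(z)|\geq\frac{\Rea F(z)-L}{4\pi}.
\end{equation}
A consequence is that, for large $Q$, every orbit of $f$ that stays in $\{|z|\ge Q\}$ lies in $J(f)$; see \cite[Observation 2.4]{Par22}.
\end{discussion}

\begin{discussion}[Disjoint type maps]\label{dis_disjoint}
Let $g$ be of disjoint type, let $D$ be any domain as in the definition, and put $W=\C\setminus\overline D$. The following facts are standard; see \cite[\S2 and Lemma 5.1]{Rem09} and \cite[\S3]{Rem16}.
\begin{enumerate}[label=(\arabic*)]
\item The Fatou set $U$ is the basin of an attracting fixed point. It is simply connected, $g^{-1}(U)=U$, and $S(g)\subset U$.
\item $J(g)=\bigcap_{n\ge0}g^{-n}(W)$. The covering $g\colon g^{-1}(W)\to W$ expands the hyperbolic metric of $W$ at least by a constant factor $\Lambda>1$.
\item Suppose that $0\in D$, and let $G$ be a logarithmic transform of $g$. For a sequence of tracts $\s=T_0T_1\dots$, put $J_{\s}=\{z:G^n(z)\in\overline{T_n}\text{ for all }n\ge0\}$. The components of $J(g)$ are exactly the non-empty sets $\exp J_{\s}$. They are unbounded, and $g$ maps each of them homeomorphically onto a component.
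\end{enumerate}
\end{discussion}

A \emph{ray tail} of $f$ is an arc to infinity that is mapped homeomorphically onto an arc to infinity by every iterate, and on which $f^n\to\infty$ uniformly.

\begin{thm}[{\cite[Proposition 2.5 and Theorem 1.5]{PR}}]\label{thm_PR}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it_arc} Let $g$ be of disjoint type and let $C$ be a component of $J(g)$. If $\hat C$ is path-connected, then $C$ is an arc from a finite endpoint to $\infty$.
\item\label{it_crit} A map $f\in\B$ belongs to $\CB$ if and only if the following holds for each compact set $E$ on which $f^n\to\infty$ uniformly. For some $n_0$, each $z\in f^{n_0}(E)$ is joined to $\infty$ by a ray tail $\gamma_z$, in such a way that $\hat\gamma_z$ depends continuously on $z$ and $f^n\to\infty$ uniformly on $\bigcup_z\gamma_z$.
\end{enumerate}
\end{thm}

To pass between $f$ and a disjoint type map, we use the familiar pull-back argument of \cite[\S3]{Rem09}, applied after a cut-off.

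\begin{lem}[Passing to disjoint type]\label{lem_transfer}
Let $f\in\B$. There are $\lambda>0$ and a homeomorphism $\theta\colon\C\to\C$ such that $g(z):=f(\lambda z)$ is of disjoint type and $\theta\circ g=f\circ\theta$ outside a bounded set.
\end{lem}

\begin{proof}
Take a logarithmic transform $F\colon\T\to\HH_L$ and put $M=L+16\pi$. By \eqref{eq_EL}, each $F_T^{-1}$ is $\frac14$-Lipschitz on $\HH_M$. Choose $\kappa>0$ with $\T+\kappa\subset\HH_M$, and let $\lambda=e^{-\kappa}$. Then $|g|\le e^L$ on $\overline{\D}_{e^M}$, so $g$ is of disjoint type. Define
\[ \chi(x+iy):=\min\{x,\max\{x-\kappa,\,2x-\kappa-M\}\}+iy. \]
This homeomorphism equals $z-\kappa$ for $\Rea z\le M$ and $z$ for $\Rea z\geq M+\kappa$, and $\chi^{-1}$ is $1$-Lipschitz. Put $\Theta_0=\id$ and
\[ \Theta_{n+1}(z+\kappa):=\begin{cases}\chi^{-1}\circ F_T^{-1}\circ\Theta_n\circ F(z)&\text{if $z$ is in the tract $T$},\\ \chi^{-1}(z)&\text{if }z\notin\T.\end{cases} \]
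By induction, $\Theta_n$ is a homeomorphism that commutes with $z\mapsto z+2\pi i$ and is the identity off $\HH_M$. (The two formulas agree where $\Rea F\leq M$.) We have $|\Theta_1-\Theta_0|\le\kappa$, and hence $|\Theta_{n+1}-\Theta_n|\le4^{-n}\kappa$. The inverses satisfy the same estimate. So the $\Theta_n$ converge to a homeomorphism.

Let $\theta$ and $\tilde\chi$ be the homeomorphisms of $\C$ that this limit and $\chi$ induce under $\exp$. Where $|g|>e^L$, the recursion gives $\theta\circ g=f\circ\tilde\chi\circ\theta$. The same identity holds elsewhere, since there $\tilde\chi(\theta(z))=\lambda z$ and $\theta(g(z))=g(z)$. As $\tilde\chi=\id$ near $\infty$, we are done.
\end{proof}

\section{Contractible Julia sets}\label{sec_contr}

In this section $g$ is of disjoint type and $J=J(g)$. If a component $C$ of $J$ is an arc to infinity and $z\in\hat C$, then $[z,\infty]$ denotes the subarc of $\hat C$ from $z$ to $\infty$.

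Our first step is to approximate each such subarc by \emph{whole} components. Changing one entry of an address by $2\pi i$ is a standard way to produce nearby hairs, see \cite{BJR12}; we add a discrete intermediate value argument.

\begin{lem}[Truncated components]\label{lem_trunc}
Let $C$ be a component of $J$ that is an arc to infinity, and let $z\in C$. There are components $C_n$ of $J$ with $\hat C_n\to[z,\infty]$.
\end{lem}

\begin{proof}
After conjugating by a translation, we may use \ref{dis_disjoint}(3). Write $C=\exp J_{\s}$ with $\s=T_0T_1\dots$, and put $\beta_n=G_{T_0}^{-1}\circ\dots\circ G_{T_{n-1}}^{-1}$. The compact sets $K_n=\exp\beta_n(\overline H)\cup\{\infty\}$ decrease to $\hat C$. For $n\geq1$ and $k\geq0$, let
\[ C_{n,k}:=\exp\beta_n\big(G^n(J_{\s})+2\pi ik\big)\subset K_n. \]
This is the component of $J$ obtained by replacing $T_n$ with $T_n+2\pi ik$ in $\s$. Clearly $C_{n,0}=C$. Since $T_n+2\pi ik$ leaves every compact set, $\hat C_{n,k}\to\{\infty\}$ as $k\to\infty$.

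The hyperbolic distance in $H$ between $w$ and $w+2\pi i$ is bounded for $w\in\overline\T$, and $\beta_n$ contracts it by $\Lambda^{-n}$. The spherical metric is at most a constant multiple of the hyperbolic metric of $W$. So the Hausdorff distance between $\hat C_{n,k}$ and $\hat C_{n,k+1}$ is $O(\Lambda^{-n})$, uniformly in $k$.

Let $u\colon\Ch\to[0,1]$ be a continuous extension of a homeomorphism $\hat C\to[0,1]$ with $u(\infty)=1$, and let $m_{n,k}$ be the minimum of $u$ on $\hat C_{n,k}$. As $k$ grows, $m_{n,k}$ starts at $0$ and tends to $1$, in steps that are uniformly small when $n$ is large. Choose $k_n$ with $m_{n,k_n}\to u(z)$. Every limit of the sets $\hat C_{n,k_n}$ is a subcontinuum of $\hat C$ that contains $\infty$ and on which the minimum of $u$ is $u(z)$. So it equals $[z,\infty]$.
\end{proof}

Recall that a \emph{fan} is an arcwise connected, hereditarily unicoherent continuum with exactly one ramification point, its \emph{vertex}. Oversteegen \cite{Ove80} proved that every contractible fan is locally connected at its vertex.

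\begin{thm}[Contractible Julia sets are Cantor bouquets]\label{thm_contr}
If $\hat J$ is contractible, then $J$ is a Cantor bouquet.
\end{thm}

\begin{proof}
The set $\hat J$ is path-connected, and a path stays in one component of $J$ until it reaches $\infty$. By Theorem \ref{thm_PR}\ref{it_arc}, all components are arcs to infinity. A subcontinuum of $\hat J$ that omits $\infty$ lies in one of these arcs. By the boundary bumping theorem, one that contains $\infty$ contains $[z,\infty]$ for each of its points $z$. Hence $\hat J$ is a fan with vertex $\infty$, and Oversteegen's theorem gives
\begin{equation}\label{eq_lc}
[z,\infty]\to\{\infty\}\quad\text{as }z\to\infty\text{ in }J.
\end{equation}

Let $\psi_t\colon\hat J\to\hat J$ be a homotopy with $\psi_0=\id$ and $\psi_1\equiv\infty$. We first show that points can only move forwards:
\begin{equation}\label{eq_forward}
\text{if }\psi_s(z)\neq\infty\text{ for all }s\in[0,t],\text{ then }\psi_t(z)\in[z,\infty].
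\end{equation}
Take $C_n$ from Lemma \ref{lem_trunc} and $z_n\in C_n$ with $z_n\to z$. For large $n$, the path $\psi_s(z_n)$, $0\le s\le t$, also avoids $\infty$. So $\psi_t(z_n)\in C_n$, and \eqref{eq_forward} follows in the limit.

Next we show that $[z,\infty]$ depends continuously on $z\in J$. Let $z_j\to z$. Any limit of the arcs $[z_j,\infty]$ is a continuum containing $z$ and $\infty$, so it contains $[z,\infty]$. Conversely, suppose that $w_j\in[z_j,\infty]$ and $w_j\to w\in\C$. The path $\psi_s(z_j)$ must meet $w_j$ before it meets $\infty$. Let $t_j$ be the first time it does so; we may assume that $t_j\to t$. For $s\le t_j$ we have $w_j\in[\psi_s(z_j),\infty]$. By \eqref{eq_lc}, these points $\psi_s(z_j)$ are bounded independently of $s$ and $j$. Hence $\psi_s(z)\ne\infty$ for $s\le t$, and $w=\psi_t(z)\in[z,\infty]$ by \eqref{eq_forward}.

Finally, $g^n$ maps $[z,\infty]\setminus\{\infty\}$ homeomorphically onto $[g^n(z),\infty]\setminus\{\infty\}$. Together with \eqref{eq_lc} and the continuity just proved, this verifies the condition of Theorem \ref{thm_PR}\ref{it_crit} with $n_0=0$. So $g\in\CB$. Since $g$ is of disjoint type, $J$ is a Cantor bouquet.
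\end{proof}

\section{Cantor bouquets and polar coordinates}\label{sec_polar}

Let $g$ be of disjoint type, with Julia set $J$ and Fatou set $U$. Let $\phi\colon\D\to U$ be a conformal isomorphism such that $\phi(0)$ is the attracting fixed point. Then $B:=\phi^{-1}\circ g\circ\phi$ satisfies $B(0)=0$ and $|B'(0)|<1$. This is the associated inner function, which was used in \cite{DG87,BK07} to study accesses to the Julia set. Radii of $\D$ are not invariant under $B$, but a small perturbation of them is.

\begin{prop}[An invariant foliation of the disc]\label{prop_disc}
There are $\rho\in(0,1)$ with $S(g)\subset\phi(\D_\rho)$ and a homeomorphism $\omega$ of $\overline\D$ with
\begin{equation}\label{eq_omega}
|\omega(w)|=|w|,\qquad|\omega(w)-w|\le\tfrac12(1-|w|),
\end{equation}
such that the \emph{leaves} $\ell_\xi:=\omega(\{s\xi:0<s<1\})$, $\xi\in\partial\D$, have the following property. If $w\in\ell_\xi$ and $|B(w)|\geq\rho$, then $B$ extends analytically across $\xi$ and maps the part of $\ell_\xi$ from $w$ to $\xi$ homeomorphically onto the part of $\ell_{B(\xi)}$ from $B(w)$ to $B(\xi)$.
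\end{prop}

\begin{proof}
Choose $\tau\in(0,1]$ with $S(g)\subset\phi(\D_{e^{-\tau}})$. Then $B$ is a covering over $\{e^{-\tau}<|w|<1\}$. We work in the upper half-plane, via $z\mapsto e^{iz}$. Call a holomorphic map $\beta$ from $\Sigma=\{0<\Ima w<\tau\}$ to the upper half-plane a \emph{branch} if $B(e^{i\beta(w)})=e^{iw}$. Every $z$ with $|B(e^{iz})|>e^{-\tau}$ has the form $\beta(w)$. The pair $(\beta,w)$ is unique up to replacing it by $(\beta(\cdot+2\pi k),w-2\pi k)$ with $k\in\Z$.

The Schwarz lemma gives $|B(\zeta)|\le|\zeta|(|\zeta|+m)/(1+m|\zeta|)$, where $m=|B'(0)|<1$. So there is $c<1$ such that all branches satisfy
\begin{equation}\label{eq_c}
\Ima\beta(w)\le c\Ima w.
\end{equation}
Thus $\beta$ extends by reflection to $\{|\Ima w|<\tau\}$, and it is real with $\beta'>0$ on $\R$. If $\beta(w)=\beta(w')$ in $\Sigma$, then $w-w'\in2\pi\Z$. Hence $\beta$ is univalent on each disc of radius $\tau$ centred on $\R$. By Koebe's distortion theorem,
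\begin{equation}\label{eq_koebe}
\beta'(u+\zeta)=\beta'(u)\big(1+O(|\zeta|)\big)\qquad(u\in\R,\ |\zeta|\le\tau/2).
\end{equation}
Here and in the rest of the proof, implied constants depend only on $\tau$ and $c$.

Let $\delta\in(0,\tau/4)$ be small. Take a smooth $\eta\colon\R\to[0,1]$ with $\eta=1$ on $(-\infty,\delta]$, $\eta=0$ on $[2\delta,\infty)$ and $|\eta'|\le2/\delta$. We define a real function $\alpha$ on the upper half-plane by
\begin{equation}\label{eq_alpha}
\alpha(z):=\Rea z+\eta(\Ima w)\big(\beta(\alpha(w))-\Rea z\big)\quad\text{if }z=\beta(w),\ \Ima w<2\delta,
\end{equation}
and by $\alpha(z):=\Rea z$ at all other points. By \eqref{eq_c}, this defines $\alpha$ on $\{\Ima z>2\delta c^n\}$ by induction on $n$. The same induction shows that $\alpha$ is smooth, that $\alpha(z+2\pi)=\alpha(z)+2\pi$, and that \eqref{eq_alpha} does not depend on the choice of $(\beta,w)$.

Write $\nabla\alpha=\partial_x\alpha+i\partial_y\alpha$, and put
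\[ \varepsilon(z):=\frac{|\alpha(z)-\Rea z|}{\Ima z},\qquad\varepsilon'(z):=|\nabla\alpha(z)-1|. \]
Both quantities vanish at points where \eqref{eq_alpha} does not apply. Suppose that $z=\beta(w)$, where $w=u+iv$, $v<2\delta$ and $\varepsilon(w)\le1$. By \eqref{eq_koebe},
\[ z=\beta(u)+\beta'(u)\big(iv+O(v^2)\big),\qquad\beta(\alpha(w))=\beta(u)+\beta'(u)\big(\alpha(w)-u+O(v^2)\big). \]
Therefore $\Ima z=\beta'(u)v(1+O(v))$ and
\begin{equation}\label{eq_diff}
|\beta(\alpha(w))-\Rea z|\le\beta'(u)\,v\,\big(\varepsilon(w)+O(v)\big).
\end{equation}
It follows that $\varepsilon(z)\le\varepsilon(w)+O(v)$. By \eqref{eq_c}, the values of $v$ that occur in the recursion for a given $z$ add up to at most $2\delta/(1-c)$. For small $\delta$, induction now gives $\varepsilon=O(\delta)$ everywhere.

Differentiating \eqref{eq_alpha}, we find
\[ \nabla\alpha(z)-1=\eta(v)\left(\frac{\beta'(\alpha(w))}{\overline{\beta'(w)}}\nabla\alpha(w)-1\right)+\frac{i\eta'(v)}{\overline{\beta'(w)}}\big(\beta(\alpha(w))-\Rea z\big). \]
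The first quotient is $1+O(v)$ by \eqref{eq_koebe}. The last term is $O(v)$ by \eqref{eq_diff}, because $\varepsilon(w)+v=O(\delta)$. So $\varepsilon'(z)\le\varepsilon'(w)+O(v)$ as long as $\varepsilon'(w)\le1$, and as before $\varepsilon'=O(\delta)$ everywhere. Fix $\delta$ such that $\varepsilon,\varepsilon'\le1/2$.

Then $z\mapsto\alpha(z)+i\Ima z$ is a homeomorphism of the upper half-plane that extends by the identity to $\R$. Its inverse induces a homeomorphism $\omega$ of $\overline\D$. This map satisfies \eqref{eq_omega}, since $s\log(1/s)\le1-s$. The leaves are the images of the level curves of $\alpha$.

Put $\rho=e^{-\delta}$. For $\Ima w\le\delta$, equation \eqref{eq_alpha} reads $\alpha(\beta(w))=\beta(\alpha(w))$. So $\beta$ maps the part of a level curve that lies below such a point $w$ injectively into a level curve, and imaginary parts tend to $0$ along the image. The image is therefore exactly the part below $\beta(w)$. Finally, $B(e^{iz})=e^{i\beta^{-1}(z)}$ extends $B$ across the points $e^{i\beta(u)}$, $u\in\R$.
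\end{proof}

For the rest of the section we assume that $J$ is a Cantor bouquet. We shall continue the curves $\phi(\ell_\xi)$ along the hairs. The difficulty is to rule out that they fold back as they accumulate on $J$.

\begin{prop}[Leaves and hairs form a product]\label{prop_product}
There is a homeomorphism $\Phi\colon\C\to\C$ with $\Phi(\phi(\D_\rho))=\D$ and the following property. For each $\xi\in\partial\D$, the \emph{ray} $\Phi^{-1}(\{s\xi:s>0\})$ consists either of the curve $\phi(\ell_\xi)$, which then tends to $\infty$, or of this curve followed by a hair at whose endpoint it lands.
\end{prop}

\begin{proof}
The map $(x,y)\mapsto(x+1+|y|)e^{2i\arctan y}$ is a proper embedding of the half-plane $\{x\geq0\}$, so it extends to a homeomorphism of the plane by the Schoenflies theorem. Hence there is a homeomorphism $\Psi\colon\C\to\C$ with
\[ \Psi(J)=\{s\xi:\xi\in\partial\D,\ s\geq t(\xi)\},\qquad t\colon\partial\D\to(0,\infty]. \]
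Here $t$ is finite on a dense set, and each $\xi$ with $t(\xi)<\infty$ is the limit, from either side, of directions $\xi_n$ with $t(\xi_n)\to t(\xi)$. After composing with a homeomorphism supported in $U$, we may assume that $\Psi(\phi(0))=0$.

The curve $P_\xi:=\Psi^{-1}(\{s\xi:0\le s<t(\xi)\})$ lies in $U$ and lands at a point $e_\xi$, which is either the endpoint of a hair or $\infty$. So $\phi^{-1}(P_\xi)$ lands at a point $\zeta(\xi)\in\partial\D$, and $\phi$ has angular limit $e_\xi$ there \cite[Proposition 2.14 and Corollary 2.17]{Pom92}. Two of the curves $P_\xi$ cut $U$ into two components, which correspond under $\Psi$ to the two sectors between their directions.

\begin{claim}
The map $\zeta$ is a homeomorphism of the circle.
\end{claim}

Suppose that $\zeta(\xi)=\zeta(\xi')$ with $\xi\neq\xi'$. The two curves in $\D$ then bound a Jordan domain whose closure meets $\partial\D$ in a single point. So $\zeta$ is constant on one of the arcs between $\xi$ and $\xi'$. This is impossible, as that arc contains directions with different endpoints. Thus $\zeta$ is injective. It preserves or reverses cyclic order, since the curves meet only at $0$. It remains to show that its image is dense.

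Suppose that $\zeta$ omits an open arc $I$, and let $\xi_0$ be the direction at which it jumps over $I$. If $p$ is a finite radial limit of $\phi$ at a point of $I$, then $\Psi(p)$ lies in every closed sector around $\xi_0$. So $\Psi(p)=s\xi_0$ with $s\geq t(\xi_0)$. If $s>t(\xi_0)$, a curve in $\Psi(U)$ landing at $\Psi(p)$ would approach the direction $\xi_0$ from one side. It would then cross the hairs that accumulate from that side, which is absurd. Hence $p=e_{\xi_0}$, and $\phi$ has at most two distinct radial limits on $I$. But radial limits exist almost everywhere and take each value only on a null set \cite[Theorem 1.7]{Pom92}. This proves the claim.

\smallskip
Composing $\Psi$ with the radial extension of $\zeta$, we may assume that $\zeta=\id$. By \eqref{eq_omega}, $\ell_\xi$ tends to $\xi$ non-tangentially, so $\phi(\ell_\xi)$ lands at $e_\xi$. Thus
\[ \Gamma_\xi:=\{\phi(0)\}\cup\phi(\ell_\xi)\cup\Psi^{-1}(\{s\xi:s\geq t(\xi)\})\cup\{\infty\} \]
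is an arc from $\phi(0)$ to $\infty$. Each $z\in\C\setminus\{\phi(0)\}$ lies on exactly one of these arcs; we denote its index by $a(z)$.

\begin{claim}
The function $a$ is continuous.
\end{claim}

This is clear at points of $U$. Let $z_j\to z\in J$, and put $\xi=a(z)$. The directions of $\Psi(z_j)$ tend to $\xi$, which deals with those $z_j$ that lie in $J$. For those in $U$, the points $\phi^{-1}(z_j)$ tend to $\partial\D$. They eventually lie between $\phi^{-1}(P_{\xi'})$ and $\phi^{-1}(P_{\xi''})$, for any $\xi'$ and $\xi''$ on opposite sides of $\xi$. So $\phi^{-1}(z_j)\to\xi$, and $a(z_j)\to\xi$ by \eqref{eq_omega}.

\smallskip
Write $z\preceq w$ if $z$ and $w$ lie on a common arc $\Gamma_\xi$ and $w$ lies between $z$ and $\infty$, with equality allowed. This is a partial order on $\Ch$.

\begin{claim}
The order $\preceq$ is closed.
\end{claim}

Let $z_j\preceq w_j$ lie on $\Gamma_{\xi_j}$, with $z_j\to z$ and $w_j\to w$. We may assume that $\xi_j\to\xi$, and then $z,w\in\Gamma_\xi$ by Claim 2. Put $d:=1-|\phi^{-1}|$ on $U$ and $d:=0$ on $\hat J$. This function is continuous on $\Ch$. It is non-increasing along each of the arcs, and strictly decreasing within $U$. So $d(z)\geq d(w)$, which gives $z\preceq w$ if $z\in U$.

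Otherwise $z,w\in\hat J$. We shall replace $z_j$ and $w_j$ by nearby points $z_j'$ and $w_j'$ of $\Psi^{-1}(\{s\xi_j:0\le s\le\infty\})$ that are in the same order. If $z_j\in\hat J$, put $z_j'=z_j$.

If $z_j\in U$, put $d_j=d(z_j)$, so that $d_j\to0$. Let $L_j(s)$ be the spherical length of the crosscut $\phi(\{v\in\D:|v-\xi_j|=s\})$. The Cauchy--Schwarz inequality gives
\[ \int_{2d_j}^{4d_j}\frac{L_j(s)^2}{s}\,ds\le\pi\operatorname{area}\phi(\{1-4d_j<|v|<1\})\to0, \]
where the area is spherical. So we can choose $s_j\in[2d_j,4d_j]$ with $L_j(s_j)\to0$. By \eqref{eq_omega}, the point $\phi((1-s_j)\xi_j)$ of this crosscut is at bounded hyperbolic distance in $U$ from $z_j$. Since $z_j\to z\in\hat J$, the spherical distance between these two points tends to $0$ \cite[Theorem 3.4]{Mil06}. Let $z_j'$ be the first point of $P_{\xi_j}$ on the crosscut. Then $z_j'\to z$.

Define $w_j'$ in the same way, but with a radius $s_j'\in[d(w_j),2d(w_j)]$ when $w_j\in U$. In that case $z_j\in U$ and $s_j'\le s_j$. The curve $\phi^{-1}(P_{\xi_j})$ runs from $0$ to $\xi_j$, so it meets the circle of radius $s_j$ about $\xi_j$ no later than that of radius $s_j'$. Hence $|\Psi(z_j')|\le|\Psi(w_j')|$. This inequality is immediate when $w_j\in\hat J$. In the limit $|\Psi(z)|\le|\Psi(w)|$, which means that $z\preceq w$. This proves the claim.

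\smallskip
We now apply Nachbin's theorem \cite[Chapter I]{Nac65}: on a compact Hausdorff space with a closed partial order, whenever $w\not\preceq z$, there is a continuous order-preserving function to $[0,1]$ that is larger at $w$ than at $z$. Let $(u_n)$ be a uniformly dense sequence among all continuous order-preserving functions $\Ch\to[0,1]$. Then $u=\sum2^{-n}u_n$ is continuous and strictly increasing on every $\Gamma_\xi$. Rescale it so that $u(\phi(0))=0$ and $u(\infty)=1$.

By Claim 2, the map $\Phi_0:=a\,u/(1-u)$ extends to a continuous bijection of $\Ch$, and hence to a homeomorphism. It sends $\Gamma_\xi$ to the radial line of direction $\xi$. Finally, we put
\[ \Phi(z):=\frac{\Phi_0(z)}{|\Phi_0(\phi(\omega(\rho\,a(z))))|},\qquad\Phi(\phi(0)):=0. \qedhere \]
\end{proof}

From now on we write $D=\phi(\D_\rho)$, $W=\C\setminus\overline D$, $r=|\Phi|$ and $a=\Phi/|\Phi|$, and tails refer to this $\Phi$. We have $S(g)\subset D$, and $g(\overline D)\subset D$ by the Schwarz lemma.

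\begin{thm}[Polar coordinates for disjoint type maps]\label{thm_polar}
If $g(z)\notin D$, then $g$ maps $\gamma_z$ homeomorphically onto $\gamma_{g(z)}$, and $a(g(z))=B(a(z))$.
\end{thm}

\begin{proof}
Suppose first that $z\in U$. By Proposition \ref{prop_disc}, $g$ maps $\gamma_z\cap U$ homeomorphically onto $\gamma_{g(z)}\cap U$, and $a(g(z))=B(a(z))$. If $\gamma_z$ contains a hair $C$ with endpoint $e$, then $\gamma_{g(z)}\cap U$ lands at $g(e)$. So $\gamma_{g(z)}$ continues along the hair $g(C)$, and $g\colon C\to g(C)$ is a homeomorphism. If instead $\gamma_z\subset U$, then also $\gamma_{g(z)}\subset U$, because a finite landing point of $g(\gamma_z)$ would be an asymptotic value in $J$.

If $z\in J$, apply the first case to a point of the same ray that lies just before the endpoint of the hair.
\end{proof}

We finish the section by pushing $J$ into itself along the rays. The idea of pulling back one obstacle under all iterates comes from the projections of \cite[\S3]{Par22}. We use strictly increasing maps instead, so that nothing is collapsed.

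\begin{prop}[Sliding along rays]\label{prop_slide}
For every sufficiently large $R$, there is a homeomorphism $h\colon\C\to\C$ that preserves each ray, satisfies $r\circ h\geq r$, and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $h(J)\subset J\cap\{r\geq R\}$.
\item $g(h(z))\in\gamma_{h(g(z))}$ for all $z\in J$.
\item $g\circ h=h\circ g$ on $\{r\geq R+1\}$.
\item If the orbit of $z$ lies in $\{r\geq R+1\}$, then $z\in J$ and $h(z)=z$.
\end{enumerate}
\end{prop}

\begin{proof}
The closed set $g^{-1}(\overline W)$ is contained in $W$, so $r\geq r_1$ on it for some $r_1>1$. Fix $r_0\in(1,r_1)$, and let $R>r_1$. Choose a homeomorphism $q$ of $[0,\infty)$ with $q(r_1)=R$, $q(s)\geq s$ for all $s$, and $q(s)=s$ outside $(r_0,R+1)$. Let $p_0$ be the map that moves $z$ along its ray to the point where $r=q(r(z))$.

Given $p_n$, put $p_{n+1}(z)=z$ if $g(z)\in D$. Otherwise, let $p_{n+1}(z)$ be the point of $\gamma_z$ that $g$ maps to $p_n(g(z))$; it exists by Theorem \ref{thm_polar}. By induction, each $p_n$ is the identity on $\{r\le r_0\}$, is strictly increasing along every ray, and satisfies $z\preceq p_n(z)$.

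Each $p_n$ is also continuous. Indeed, $(a,r\circ g)$ is continuous and injective on $g^{-1}(W)$, so it is a chart there by invariance of domain. In this chart, $p_{n+1}(z)$ has coordinates $(a(z),r(p_n(g(z))))$. Moreover, $p_{n+1}=\id$ where $r\circ g\le r_0$.

The arcs of rays from $z$ to $p_0(z)$, for $r_0\le r(z)\le R+1$, form a compact family of paths in $W$. So each of them is homotopic in $W$, relative to its endpoints, to a path of hyperbolic length at most some constant $M$. If $p_n(z)\ne z$, then the arc from $z$ to $p_n(z)$ is a lift of one of these arcs under $g^n$. By \ref{dis_disjoint}(2), the hyperbolic distance from $z$ to $p_n(z)$ is at most $M\Lambda^{-n}$. Hence $p_n\to\id$ locally uniformly.

Since $z\preceq p_n(z)$ for all $n$, it follows that the maximum
\[ h(z):=\max_{n\geq0}p_n(z), \]
taken along the ray of $z$, is attained and depends continuously on $z$. If $z\prec z'$, then for some $n$ we have $h(z)=p_n(z)\prec p_n(z')\preceq h(z')$. So $h$ is a proper continuous map that is a bijection of each ray, and hence a homeomorphism.

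Part (a) holds because $r\geq r_1$ on $J$ and $p_0(z)\preceq h(z)$. If $g(z)\notin D$, then Theorem \ref{thm_polar} and the recursion give
\[ g(h(z))=\max\{g(p_0(z)),\,h(g(z))\}. \]
This proves (b), and it also proves (c) at such points. If $g(z)\in D$ and $r(z)\geq R+1$, then $h$ fixes both $z$ and $g(z)$, which completes (c). In the situation of (d), we have $z\in J$ by \ref{dis_disjoint}(2), and $p_n(z)=z$ for all $n$.
\end{proof}

\section{The class $\CB$}\label{sec_CB}

We first show that a polar coordinate forces the singular set to be bounded.

\begin{prop}[Polar coordinates and singular values]\label{prop_B}
A transcendental entire function $f$ that has a polar coordinate $\Phi$ belongs to $\B$.
\end{prop}

\begin{proof}
Put $\tilde f=\Phi\circ f\circ\Phi^{-1}$. Choose $R>|\tilde f(0)|$ such that $\tilde f$ maps $\{sz:s\geq1\}$ homeomorphically onto $\{s\tilde f(z):s\geq1\}$ whenever $|\tilde f(z)|\geq R$. For each $\xi\in\partial\D$ there is then $t(\xi)\in(0,\infty]$ such that $|\tilde f(s\xi)|-R$ has the same sign as $s-t(\xi)$. This description shows that $t\colon\partial\D\to(0,\infty]$ is continuous. The open set $I=\{t<\infty\}$ is not the whole circle, as otherwise $f$ would omit a disc near $\infty$. Define $\sigma(\xi)=\tilde f(t(\xi)\xi)/R$ for $\xi\in I$.

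The map $z\mapsto(z/|z|,|\tilde f(z)|)$ is a continuous bijection from $\{|\tilde f|>R\}$ to $I\times(R,\infty)$, and hence a homeomorphism. In these coordinates, $\tilde f$ is $(\xi,s)\mapsto s\sigma(\xi)$. Since the critical points of $f$ are isolated, $\sigma$ is locally injective. On a component $I_0$ of $I$, we can therefore write $\sigma=e^{iy}$, where $y$ is a homeomorphism from $I_0$ onto an open interval $I_1\subset\R$.

Let $W=\Phi^{-1}(\{|w|>R\})$. Consider its universal covering $\pi\colon\R\times(R,\infty)\to W$, $\pi(y,s)=\Phi^{-1}(se^{iy})$, with the complex structure pulled back from $W$. Let $V$ be the component of $f^{-1}(W)$ that corresponds to $I_0$. By the above, there is a conformal isomorphism $\psi\colon I_1\times(R,\infty)\to V$ with $f\circ\psi=\pi$.

Suppose that $I_1$ has a finite endpoint $y_0$. Since $t\to\infty$ at the ends of $I_0$, we have $\psi\to\infty$ at every point of $\{y_0\}\times(R,\infty)$. So the function $1/(\psi-\Phi^{-1}(0))$, extended by zero, is continuous on $\R\times(R,\infty)$. By Rad\'o's theorem it is holomorphic. This is impossible, because it vanishes on a curve but not identically.

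Hence $I_1=\R$ for every component $I_0$. So $f\colon f^{-1}(W)\to W$ is a covering, and $S(f)\cap W=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Theorem \ref{thm_contr} shows that \ref{it_contr} implies \ref{it_CB}. Conversely, the maps $(x,y)\mapsto(x+t/(1-t),y)$, $0\le t\le1$, contract the one-point compactification of a straight brush to $\infty$. So \ref{it_CB} implies \ref{it_contr}.

Assume \ref{it_CB}, and take $g$ and $\theta$ from Lemma \ref{lem_transfer}. As $g$ is linearly conjugate to $\lambda f$, its Julia set is a Cantor bouquet. Let $\Phi_g$ be the coordinate constructed for $g$ in \S\ref{sec_polar}, and put $r=|\Phi_g|$. Choose $R_0$ such that $\theta\circ g=f\circ\theta$ on $\{r\geq R_0\}$; this set contains the tails of all its points. If $|f(z)|$ is large enough, then $r(\theta^{-1}(z))\geq R_0$ and $g(\theta^{-1}(z))=\theta^{-1}(f(z))\notin D$. By Theorem \ref{thm_polar},
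\[ \Phi:=\Phi_g\circ\theta^{-1} \]
is a polar coordinate for $f$, with $\sigma=B$ in \eqref{eq_skew}. This proves \ref{it_polar}.

Finally, assume \ref{it_polar}. Then $f\in\B$ by Proposition \ref{prop_B}. Let $E$ be a compact set on which $f^n\to\infty$ uniformly. For large $n_0$, all $z\in f^{n_0}(E)$ and all $n\geq0$, the iterate $f^n$ maps $\gamma_z$ homeomorphically onto $\gamma_{f^n(z)}$, where $|\Phi|\geq|\Phi(f^n(z))|$. So these are ray tails, and $f^n\to\infty$ uniformly on their union. They clearly depend continuously on $z$. By Theorem \ref{thm_PR}\ref{it_crit}, $f\in\CB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_copy}]
Keep $g$, $\theta$, $r$, $R_0$ and $\Phi$ from the previous proof. We may increase $Q$, so that every orbit of $f$ in $\{|z|\geq Q\}$ lies in $J(f)$; see \ref{dis_log}. Choose a large $R\geq R_0$ such that $|\theta|\geq Q$ on $\{r\geq R\}$. Take $h$ from Proposition \ref{prop_slide}, and put $\hat\theta:=\theta\circ h$.

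The set $X=\hat\theta(J(g))$ is a Cantor bouquet in $\{|z|\geq Q\}$. Its hairs are tails of $\Phi$, since $h$ preserves the rays of $\Phi_g$. For $z\in J(g)$ we have $r(h(z))\geq R_0$, so $f(\hat\theta(z))=\theta(g(h(z)))$. By Proposition \ref{prop_slide}(b), this point lies on the tail of $\hat\theta(g(z))$, which proves (b). In particular $f(X)\subset X$, and hence $X\subset J_Q(f)$. On $\{r\geq R+1\}$, we have
\[ f\circ\hat\theta=\theta\circ g\circ h=\theta\circ h\circ g=\hat\theta\circ g, \]
which is (c).

If $R'$ is large and $z\in J_{R'}(f)$, then the orbit of $z$, including $z$ itself, lies in $\theta(\{r\geq R+1\})$. Its image under $\theta^{-1}$ is an orbit of $g$. By Proposition \ref{prop_slide}(d), the point $\theta^{-1}(z)$ belongs to $J(g)$ and is fixed by $h$. So $z\in X$, and $X$ is strongly absorbing. This completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_notqc}]
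Let $\Phi$ be a polar coordinate for $f$. By Proposition \ref{prop_B}, $f$ has a logarithmic transform $F\colon\T\to\HH_L$. Fix a tract $T$ and a tail $\gamma$ close to $\infty$, and let $\tilde\gamma\colon[0,\infty)\to\HH_L$ parametrize a lift of $\gamma$ under $\exp$. The curves
\[ z_k(t):=\exp F_T^{-1}\big(\tilde\gamma(t)+2\pi ik\big),\qquad k=0,1, \]
are disjoint lifts of $\gamma$ under $f$. By uniqueness of lifts, they are the tails of their initial points. So $\Phi(z_0(t))$ and $\Phi(z_1(t))$ tend to $\infty$ along two different radial lines.

On the other hand, $z_1(t)/z_0(t)\to1$ by \eqref{eq_EL}. If $\Phi$ were quasiconformal, then it would be quasisymmetric, and $\Phi(z_1(t))/\Phi(z_0(t))\to1$. This is a contradiction.
\end{proof}

\end{document}
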